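# The logarithmic Bogomolov–Tian–Todorov theorem beyond toroidal log singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic Bogomolov–Tian–Todorov theorem states that a proper log Calabi–Yau space has unobstructed deformations along a prescribed system of local deformations, provided that all local models are toric. We remove this assumption on the log singularities. The theorem holds for every semi-log-canonical central fiber, and somewhat more generally, as soon as the local models have smooth or mildly singular generic fibers. The base change property is needed only for volume forms and log vector fields. A quintic threefold shows that the conditions on the generic fibers and on the vector fields cannot be omitted. When base change fails at finitely many points, we give a necessary and sufficient criterion for unobstructedness.

## 1 Introduction

We fix an algebraically closed field $\mathbf k$ of characteristic $0$.

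### 1.1 Logarithmic deformation theory

To smooth a degenerate Calabi–Yau scheme by logarithmic methods, one prescribes deformations of its affine pieces and tries to glue them order by order. We recall the framework of [Fe25].

Let $Q$ be a sharp toric monoid. Let $\mathbf{Art}_Q$ be the category of Artinian local $\mathbf k[[Q]]$-algebras $A$ with residue field $\mathbf k$, and put $S_A=\operatorname{Spec}(Q\to A)$ and $S_0=S_{\mathbf k}$. A *generically log smooth family* is a flat separated morphism of finite type with reduced Cohen–Macaulay fibers of dimension $d$, which carries the structure of a log smooth and saturated morphism outside a closed subset $Z$ of relative codimension $\ge2$. We write $\mathcal W^i$ and $\Theta^1$ for the direct images of the log differential forms and log vector fields from the complement of $Z$. The family is *log Calabi–Yau* if $\mathcal W^d$ is trivial.

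A *system of deformations* $\mathcal D$ for $f_0:X_0\to S_0$ consists of a finite open cover $\{V_{\alpha;0}\}$, which we may take to be affine, generically log smooth deformations $V_{\alpha;A}\to S_A$, and isomorphisms $\psi_{\alpha\beta;A}$ on overlaps. These data are compatible with change of $A$, but no cocycle condition is imposed. One requires that the formation of every $\mathcal W^i_{V_{\alpha;A}/S_A}$ commutes with base change. If this is required only for $i=d$, we call $\mathcal D$ a *weak system*. The functor $\mathrm{LD}^{\mathcal D}_{X_0/S_0}$ classifies the deformations which restrict to the $V_{\alpha;A}$.

Felten [Fe25, Cor. 1.103] proves that this functor is unobstructed if $f_0$ is proper and log Calabi–Yau, and if $f_0$ and all $V_{\alpha;A}$ are *log toroidal*, i.e., have toric local models. He asks for a version of the theorem for other log singularities.

### 1.2 The logarithmic Bogomolov–Tian–Todorov theorem

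For $Q=\mathbb N$, put $A_k=\mathbf k[t]/(t^{k+1})$ and
$$V_\alpha=\operatorname{Spec}\varprojlim_k\Gamma(V_{\alpha;A_k},\mathcal O).$$
This is a normal scheme, flat over $\mathbf k[[t]]$. The horizontal part of the log structure defines a reduced divisor $D_\alpha$ such that $K_{V_\alpha}+D_\alpha$ is Cartier, see Section 2. It is empty if $f_0$ is vertical. We call the pairs $(V_\alpha,D_\alpha)$ the *limit models* of $\mathcal D$, and we write $D_0\subset X_0$ for the horizontal divisor on the central fiber. For general $Q$, the limit models are those of the pull-backs of $\mathcal D$ along all $h:Q\to\mathbb N$ with $h^{-1}(0)=\{0\}$.

**Definition 1.1.** Let $K=\mathbf k((t))$, and let $x$ be a closed point of the generic fiber of a limit model $(V,D)$. We call $x$ *mild* if $\widehat{\mathcal O}_{V,x}\widehat\otimes_{\kappa(x)}\bar K$ is $\bar K$-isomorphic to a completed local ring of a $\bar K$-variety $V'$ such that one of the following holds:

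1. $V'$ is toric, and $D$ corresponds to a union of toric divisors. Then we call $x$ *toroidal*.
2. $x\notin D$, the variety $V'$ has rational singularities, and its Du Bois complex satisfies $\mathcal H^1(\underline\Omega^{d-1}_{V'})=0$.

For example, smooth points and quotient singularities outside $D$ are mild.

**Theorem 1.2.** *Let $f_0:X_0\to S_0$ be a proper log Calabi–Yau generically log smooth family, and let $\mathcal D$ be a weak system with the following properties:*

- **(BC)** *The formation of $\Theta^1_{V_{\alpha;A}/S_A}$ commutes with base change.*
- **(GF)** *The generic fibers of the limit models are mild.*
- **(TS)** *Every non-klt center of a limit model $(V,D)$ which lies in the central fiber is a closed point.*

*Then $\mathrm{LD}^{\mathcal D}_{X_0/S_0}$ is unobstructed.*

Every system of deformations satisfies (BC), since $\Theta^1\cong\mathcal W^{d-1}$ locally. The condition (TS) on the total spaces is automatic in the usual applications.

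**Corollary 1.3.** *Let $f_0$ be as above, and let $\mathcal D$ be a system of deformations, or a weak system with (BC).*

*(a) If $(X_0,D_0)$ is semi-log-canonical outside a finite set and (GF) holds, then $\mathrm{LD}^{\mathcal D}_{X_0/S_0}$ is unobstructed.*

*(b) If $f_0$ is log toroidal with respect to the standard chart of $S_0$, then $\mathrm{LD}^{\mathcal D}_{X_0/S_0}$ is unobstructed, with no further condition on $\mathcal D$.*

*(c) If $(X_0,D_0)$ is semi-log-canonical and the generic fibers are toroidal, then deformations of type $\mathcal D$ of $(X_0,\mathcal L_0)$ are unobstructed for every line bundle $\mathcal L_0$. If moreover $X_0$ is projective and the generic fibers are smooth, then $X_0$ has a projective smoothing over $\mathbf k[[t]]$.*

Part (b) contains Felten's theorem. Toroidal crossing spaces are semi-log-canonical [Fe25], so (a) applies to them whatever their log singularities are. If $Z$ is finite, then (a) imposes no condition on $X_0$.

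Without (BC), the appropriate functor for $Q=\mathbb N$ is the enhanced deformation functor $\mathrm{ELD}^{\mathcal D}_{X_0/S_0}$. It is governed by the subsheaf $\Theta_0\subseteq\Theta^1_{X_0/S_0}$ of log vector fields which extend to the limit models. In Sections 3 and 4, we construct from $\mathcal D$ a proper log smooth morphism $Y_0\to S_0$, a twisted log de Rham complex $F_0^\bullet$ on it, and a linear map
$$\kappa:H^2(X_0,\Theta_0)\to H^2(Y_0,F_0^{d-1}).$$

**Theorem 1.4.** *Let $Q=\mathbb N$ and $d\ge2$, let $f_0$ be as above, and let $\mathcal D$ be a weak system with (GF) and (TS). If $\kappa$ is injective, then $\mathrm{ELD}^{\mathcal D}_{X_0/S_0}$ is unobstructed. The converse holds if $\Theta_0=\Theta^1_{X_0/S_0}$ outside a finite set.*

### 1.3 Examples

**Example 1.5.** Let $V$ be given by $f=xyz-t(x+y^b)$ with $b\ge1$. Along the three punctured double lines of $\{xyz=0\}$, it is étale locally of the form $uv=t^\ell$ with $\ell=1,1,b+1$. A toric model with this central fiber would be $xyz=t^\ell$, with the same $\ell$ on all three lines. So the central fiber is not log toroidal.

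We have $bf=bxf_x+yf_y-zf_z$. Hence the cokernel of $(f_x,f_y,f_z):\mathcal O_V^3\to\mathcal O_V$ is
$$\mathbf k[x,y,z]/(xy,\ z(x-by^b)).$$
This is a Cohen–Macaulay curve on which $t=yz$ is nilpotent. Therefore the generic fiber is smooth, and the kernel has depth $3$ at the origin, which gives (BC). Corollary 1.3 thus allows this log singularity.

It also allows the threefold singularity $xy=w^2+t^2$, $zw=tu$. By [Fe25, Ch. 1], this has a smooth generic fiber and a toroidal crossing central fiber, and base change holds for $\mathcal W^2$ but fails for $\mathcal W^1$.

**Example 1.6.** Neither (GF) nor (BC) can be omitted. Let $X_0\subset\mathbb P^4$ be the quintic
$$\Phi=x^2y^3+z^5+w^5+u^2c$$
for a general cubic $c$, with the log structure pulled back from $S_0$, where $Q=\mathbb N$. By Bertini's theorem, its singular points are $p_1=[1:0:0:0:0]$ and $p_2=[0:1:0:0:0]$. They are the terminal singularities $u^2+y^3+z^5+w^5$ and $u^2+x^2+z^5+w^5$. So (TS) holds for every weak system by Lemma 7.1.

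Deform the chart $\{x\ne0\}$ by $\Phi+tz^2w^3$, and deform the other four standard charts trivially. The overlaps are smooth and affine, so comparison isomorphisms exist. At each $p_i$, the deformed equation is weighted homogeneous with $t$ of weight $0$. The relative Tjurina algebra is therefore a quotient by the regular sequence of partial derivatives, and it is flat. This gives base change for $\Theta^1\cong\mathcal W^2$. The sheaf $\mathcal W^3$ is free, and $\mathcal W^1$ is the flat sheaf of Kähler differentials. Hence we have a system of deformations $\mathcal D$.

Every first-order deformation of $X_0$ is of the form $\Phi+t\Psi$ for a quintic $\Psi$. Its class in either of the Tjurina algebras
$$\mathbf k[y,z,w]/(y^2,z^4,w^4),\qquad \mathbf k[z,w]/(z^4,w^4)$$
has the same coefficient of $z^2w^3$ as $\Psi$. But $\mathcal D$ prescribes the coefficients $1$ and $0$. Thus $\mathrm{LD}^{\mathcal D}_{X_0/S_0}(A_1)=\emptyset$, although (BC) and (TS) hold.

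Now add $t^2x^5$ on $\{x\neq0\}$ and $t^2y^5$ on $\{y\ne0\}$. By weighted homogeneity, the generic fibers become smooth. We obtain a weak system with (GF) and (TS) which still has no deformation over $A_1$.

### 1.4 Related works

**Log toroidal families.** The method behind Felten's theorem is due to Chan, Leung, and Ma [CLM], with the Hodge theory of [FFR]; see also [FP]. It uses the Hodge–de Rham degeneration of $\mathcal W^\bullet$, which we neither assume nor prove.

**Non-toroidal log singularities.** Felten and Zach [FZ] give a computational test for degeneration and base change in a given projective family, and these properties imply unobstructedness. The test succeeds for many degenerations of surfaces, but they report no non-toroidal threefold. The conditions on $\mathcal D$ in Theorem 1.2 are local, and no global family is assumed to exist.

**Methods.** Graf and Schwald [GS] treat locally trivial deformations of Calabi–Yau spaces with quotient or toroidal singularities. Our use of functorial resolutions follows the idea of the simultaneous resolutions of locally trivial families in [BGL]. That obstructions annihilate Hodge cohomology is a classical principle, see [Ma]. We also adapt the eigenvalue argument of [St], the duality argument of [SS], and the toric multiplication maps of [Fu].

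### 1.5 Outlook

We do not know whether (TS) can be omitted. By Corollary 1.3, a counterexample would have to fail to be semi-log-canonical along a subset of positive dimension.

## 2 Limit models

Until the end of Section 5, we work in the following situation.

**Situation 2.1.** We have $Q=\mathbb N$, a proper generically log smooth family $f_0$ of relative dimension $d\ge2$, a trivializing section $\omega_0$ of $\mathcal W^d_{X_0/S_0}$, and a weak system $\mathcal D$.

Let $V=\operatorname{Spec}R$ be one of the $V_\alpha$, with truncations $V_k$. The ring $R$ is a quotient of some $\mathbf k[x_1,\dots,x_N][[t]]$. It is excellent and Cohen–Macaulay, and all closed points of $V$ lie in $V_0$. Differentials on schemes of finite type over $R$ are always the continuous ones: they are computed from a presentation over $\mathbf k[x][[t]]$, whose differentials are free on the $dx_i$ and $dt$.

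There is an open subset $U^\circ\subseteq X_0\setminus Z$ with complement of codimension $\ge2$ on which the deformations have one of three étale local forms:

- smooth and strict;
- smooth with one smooth horizontal divisor;
- the product of $\{xy=t^\ell\}$ with an affine space.

Every point of codimension one of $V$ specializes into $U^\circ$, so $V$ is normal.

On $U^\circ$, the relative dualizing sheaf of $V_k$ embeds into $\mathcal W^d_{V_k/S_k}$ as the forms without residue along the horizontal divisor. This embedding extends to $V_k$. In the limit, the canonical module of $R$ embeds into the invertible module $\varprojlim\mathcal W^d_{V_k/S_k}$. This defines the reduced divisor $D$ and shows that $K_V+D$ is Cartier. Let $\omega$ be a generator of the invertible module which lifts $\omega_0$, and put
$$\sigma=t\omega.$$
Then $d\log t\wedge\sigma$ generates $\mathcal O_V(K_V+D)$.

Let $\Theta$ be the reflexive module of $\mathbf k[[t]]$-linear derivations of $R$ which preserve the ideal of $D$. The three local forms show that $\Theta=\varprojlim\Theta^1_{V_k/S_k}$, and that
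$$\Theta_0:=\Theta/t\Theta\to\Theta^1_{V_0/S_0}$$
is bijective on $U^\circ$. This map is injective since $\Theta$ is reflexive, and (BC) means that it is bijective.

Infinitesimal automorphisms are exponentials of log vector fields [Fe25]. Thus the cocycles of the $\psi_{\alpha\beta}$ have the form $\exp(t\theta)$ with $\theta\in\Theta$, and $\Theta_0$ is a sheaf on $X_0$. The functor $\mathrm{ELD}:=\mathrm{ELD}^{\mathcal D}_{X_0/S_0}$ classifies gluings of the $V_{\alpha;A}$ along maps in $\psi_{\alpha\beta}\exp(\Theta\otimes\mathfrak m_A)$, up to the automorphisms $\exp(\Theta\otimes\mathfrak m_A)$ of the pieces. It is a deformation functor with tangent space $H^1(X_0,\Theta_0)$ and obstruction space $H^2(X_0,\Theta_0)$. It does not change when we refine the cover. Under (BC), it equals $\mathrm{LD}^{\mathcal D}_{X_0/S_0}$.

## 3 Resolutions of the limit models

The limit models do not glue, but we show in this section that the central fibers of their resolutions do.

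We use [Te, Thm. 1.1.11]. For a closed subscheme of a quasi-excellent Noetherian scheme over $\mathbb Q$, there is a sequence of blow-ups, with centers over the subscheme and the singular locus, after which the scheme is regular and the subscheme is a Cartier divisor with simple normal crossing support. The result commutes with regular base change.

**Construction 3.1.** Fix $a\ge1$, and let $J$ be the radical ideal of $V_0\cup D\cup\operatorname{Sing}V$. We construct $\pi:Y\to V$ in three steps.

1. Let $V^+\to V$ be the blow-up of the fractional ideal $\mathcal O_V(aD)$.
2. Apply Temkin's theorem to $J\mathcal O_{V^+}$.
3. Blow up the strata of the resulting divisor in order of decreasing codimension.

Let $B$ be the reduced divisor defined by $J\mathcal O_Y$. By the third step, it is canonically a sum of regular divisors. Write $\mathcal O_V(aD)\cdot\mathcal O_Y=\mathcal O_Y(H)$, so that $H$ is effective and supported in $B$. We decompose
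$$B=B^v+D'+E.$$
Here $B^v$ is the support of $Y_0=\operatorname{div}(t)$, the divisor $D'$ consists of the horizontal components in the support of $H$, and $E$ is the rest. We put
$$\widetilde\Omega^p=\Omega^p_Y(\log B),\qquad \Omega^p=\widetilde\Omega^p/(d\log t\wedge\widetilde\Omega^{p-1}),\qquad F^p=\Omega^p(-B^v-E).$$
These are vector bundles, and the dualizing sheaf of $Y$ is $\Omega^d(-B)$. The construction commutes with regular base change. It also applies to normal varieties over $\bar K$ with a divisor, where $B^v$ is empty.

**Lemma 3.2.** *(a) Every $\theta\in\Theta$ lifts to a log vector field on $(Y,B)$.*

*(b) Let $B'$ be $B^v+E$ or $D'+E$. There is a $\pi$-ample $\mathbb Q$-divisor $\Delta$ with support $B$ whose coefficients lie in $(-1,0)$ on $B'$ and in $(0,1)$ on $B-B'$.*

*Proof.* (a) The map $R\to R[[s]]$ is a regular map of excellent rings. Hence the automorphism $\exp(s\theta)$ lifts to $Y\times_RR[[s]]$ and preserves the boundary. Now reduce modulo $s^2$.

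(b) There is an effective divisor $B_1$ with support $B$ such that $-B_1$ is ample over $V^+$. For small $\varepsilon>0$, the divisor $\Delta_1=H-\varepsilon B_1$ is $\pi$-ample, positive on $D'$, and negative on $E$. Write $J\mathcal O_Y=\mathcal O_Y(-B_2)$, so that $-B_2$ is $\pi$-nef. For $N'\gg N\gg0$, take a small multiple of $\Delta_1-NY_0$ in the first case, and of $\Delta_1-NB_2+N'Y_0$ in the second. ∎

**Lemma 3.3.** *Assume (GF), and let $a$ be large. Then, over the generic fiber, $\sigma$ is a section of $F^d$, and $R^1\pi_*F^{d-1}=0$.*

*Proof.* The order of $\sigma$ along a component of $B$, as a section of $\Omega^d$, is the log discrepancy of that component with respect to $(V,D)$. So the first claim says that the generic fiber is log canonical and that all horizontal components of log discrepancy zero lie in $D'$. By regular base change, we can check both claims at a closed point $x$ on the variety $V'$ of Definition 1.1.

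In case 2, $V'$ is Gorenstein and rational, hence canonical, and $B=E$ is the preimage of the singular locus. This locus has dimension $\le d-2$, so $R\pi_*F^{d-1}=\underline\Omega^{d-1}_{V'}$ by [PS, Ex. 7.25]. Both claims follow.

In case 1, we may take $V'=\operatorname{Spec}\bar K[P]$ at its fixed point. The resolution is equivariant, hence toric. Since $K_{V'}+D$ is Cartier, some $\mu\in P$ takes the value $0$ on the ray generators of $D$ and $1$ on the others. The toric divisor with primitive vector $v$ has log discrepancy $\langle\mu,v\rangle\ge0$. Let $u_0$ lie in the interior of $P$. For $N\gg0$, the monomial $z^{N\mu-u_0}$ has poles on $V'$ only along $D$, and it has a pole along every $v$ with $\langle\mu,v\rangle=0$. This proves the first claim at $x$ for large $a$.

For the second claim, take $\Delta$ from Lemma 3.2 with $\lfloor\Delta\rfloor=-E$, and let $\ell\Delta$ be integral. On the affine chart of a cone $\tau$, the part of weight $u$ of $\Omega^p(\lfloor\Delta\rfloor)$ vanishes unless $\langle u,v\rangle+\Delta_v\ge0$ for all rays $v$ of $\tau$. In that case it is $\bigwedge^p\bigcap v^\perp$, where $v$ runs over the rays of $\tau$ outside $B$ with $\langle u,v\rangle=0$. The same description gives the part of weight $\ell u$ of $\Omega^p(\ell\Delta)$. Thus $R^1\pi_*F^p$ is a direct summand of $R^1\pi_*\Omega^p(\ell\Delta)$ as a vector space. The latter vanishes for large $\ell$.

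It remains to choose $a$ independently of $x$. Every log canonical place is monomial in the components of $B$ of log discrepancy zero. So the first claim at $x$ is equivalent to the following: every log canonical place whose center contains $x$ is a pole of a section of $\mathcal O_V(aD)$. This persists when $a$ grows. The claim is also open in $x$, so one $a$ suffices by quasi-compactness. ∎

From now on, we assume (GF) and (TS), and we fix one large $a$ for all $\alpha$. By (TS), the components of $B^v$ along which $\sigma$ does not vanish map to a finite set $T\subset X_0$. Hence $\sigma$ is a section of $F^d(G)$ for an effective divisor $G$ with $\pi(G)\subseteq T$.

Shrinking $V_0$ to an affine open subset induces a regular base change of $V$. Therefore the $\psi_{\alpha\beta}$ lift uniquely to the resolutions. By Lemma 3.2(a), the lift of $\exp(t\theta)$ is the identity on the central fiber with its log structure, and on $F^p/tF^p$. So the central fibers glue to a proper log smooth morphism $Y_0\to S_0$, which need not be reduced. It comes with a map $\pi:Y_0\to X_0$ and a complex $F_0^\bullet=F^\bullet/tF^\bullet$.

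## 4 Local vanishing

In this section, we compare $\Theta$ with $R\pi_*F^{d-1}$.

We use [AMPW, Cor. 2.1.2]. Let $\pi$ be a projective morphism from a smooth variety $\Gamma$ in characteristic $0$, let $B_\Gamma$ be a simple normal crossing divisor, and let $\Delta$ be a $\pi$-ample $\mathbb Q$-divisor whose fractional part is supported in $B_\Gamma$. Then
$$R^q\pi_*\Omega^p_\Gamma(\log B_\Gamma)(\lceil\Delta\rceil-B_\Gamma)=0\quad\text{for }p+q>\dim\Gamma.\tag{1}$$

Let $x\in V_0$ be any point, $c=\dim\mathcal O_{V,x}$, and $r=d+1-c$. Choose $z_1,\dots,z_r\in R$ which give a transcendence basis of $\kappa(x)$, and localize $V$ at $x$. By generic smoothness, the strata of $B$ in $Y_0$ are then smooth over $\mathbf k(z)$. Hence the $dz_i$ and $d\log t$ span a trivial subbundle of $\widetilde\Omega^1$. We write $\widetilde\Omega^p_z$ and $\Omega_z^p$ for the quotients by the $dz_i$.

**Lemma 4.1.** *For $B'$ as in Lemma 3.2, we have $R^q\pi_*\Omega^p_z(-B')_x=0$ whenever $p+q\ge c$.*

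*Proof.* Take $\Delta$ from Lemma 3.2, so that $\lceil\Delta\rceil-B=-B'$. After a small perturbation, for every $s\in[0,1]$, at most one component of $B$ has an integral coefficient in $\Delta_s=\Delta-sY_0$.

The divisors $\lceil\Delta_s\rceil-B$ define a finite filtration of $\widetilde\Omega^p_z(-B')/t$. Its quotients are
$$\widetilde\Omega^p_z|_\Gamma\,\big(\lceil\Delta_s|_\Gamma\rceil-B_\Gamma\big),\qquad B_\Gamma=(B-\Gamma)|_\Gamma,$$
where $\Gamma\subseteq B^v$ has an integral coefficient in $\Delta_s$. Over $\mathbf k(z)$, the component $\Gamma$ has dimension $c-1$. The bundle $\widetilde\Omega^p_z|_\Gamma$ is an extension of $\Omega^{p-1}_\Gamma(\log B_\Gamma)$ by $\Omega^p_\Gamma(\log B_\Gamma)$. By (1) and Nakayama's lemma,
$$R^q\pi_*\widetilde\Omega^p_z(-B')_x=0\quad\text{for }p+q>c.$$
The claim follows by descending induction on $p$ from the exact sequences
$$0\to\Omega_z^p\to\widetilde\Omega_z^{p+1}\to\Omega_z^{p+1}\to0.\qquad∎$$

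**Proposition 4.2.** *(a) We have $R^q\pi_*F^d=0$ for $q\ge1$. Moreover, $\pi_*F^d\subseteq R\sigma$, with equality outside $T$.*

*(b) We have $R^q\pi_*F^{d-1}=0$ for $q\ge2$, and contraction with $\sigma$ is an isomorphism $\Theta\cong\pi_*F^{d-1}$.*

*(c) The sheaf $R^1\pi_*F^{d-1}$ is supported in the locus where $\Theta_0\ne\Theta^1_{X_0/S_0}$.*

*Proof.* The vanishing statements in (a) and (b) are Lemma 4.1 at closed points. In codimension one, $\pi$ is an isomorphism and $E$ is absent. Since $R$ and $\Theta$ are reflexive, we get $\pi_*F^d\subseteq R\sigma$ and $\pi_*F^{d-1}\subseteq\Theta\lrcorner\sigma$. Outside $T$, the reverse inclusions hold because $\sigma$ is a section of $F^d$ and $\Theta$ lifts. This proves (a).

Let $x\in V_0$ with $c\ge3$. We claim that
$$H^1_x(R\pi_*F^{d-1})=0.\tag{2}$$
By Grothendieck duality and local duality, this is equivalent to $R^{c-1}\pi_*\Omega^1(-D')_x=0$. Consider the exact sequence
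$$0\to\mathcal O_Y(-D')^{\oplus r}\to\Omega^1(-D')\to\Omega^1_z(-D')\to0.$$
If $r>0$, then $x\notin T$. In this case $R^{c-1}\pi_*\mathcal O_Y(-D')_x$ vanishes, since its Matlis dual is $H^1_x(R\pi_*F^d)=H^1_x(R)=0$.

For the third term, Lemma 4.1 gives $R^{c-1}\pi_*\Omega^1_z(-D'-E)_x=0$. As $E$ is horizontal, its fiber over $x$ has dimension $\le c-2$. So coherent sheaves on $E$ have no $R^{c-1}\pi_*$ at $x$, and $R^{c-1}\pi_*\Omega^1_z(-D')_x=0$. This proves (2).

The Leray spectral sequence now shows that $H^1_x(\pi_*F^{d-1})=0$, and that
$$H^0_x(R^1\pi_*F^{d-1})\to H^2_x(\pi_*F^{d-1})\tag{3}$$
is injective. The first statement gives depth $\ge2$ at the points of $T$, which completes (b).

For (c), let $x$ be a generic point of the support of $R^1\pi_*F^{d-1}$. It lies in $V_0$ by Lemma 3.3.

Suppose that $x\in U^\circ$. Near $x$, the pair $(V,V_0+D)$ is log canonical, so $\omega$ is a section of $\Omega^d$. Also, $\Theta$ has a basis $\theta_1,\dots,\theta_d$ on which $\omega$ takes an invertible value. The lifts of the $\theta_i$ must then be a basis of $(\Omega^1)^\vee$. So $F^{d-1}\cong(F^d)^{\oplus d}$ near $x$, contradicting (a).

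Hence $c\ge3$. If $\Theta_0=\Theta^1_{X_0/S_0}$ at $x$, then $\Theta_0$ has depth $\ge2$ and $\Theta$ has depth $\ge3$ there. Then the target of (3) vanishes, while the source does not. ∎

Reducing (b) modulo $t$, we obtain a map $\Theta_0\to\pi_*F_0^{d-1}$. It does not depend on the lift $\omega$ of $\omega_0$, so it is defined on $X_0$. We let $\kappa$ be the induced map on $H^2$.

**Corollary 4.3.** *Under (BC), the map $\kappa$ is an isomorphism.*

*Proof.* We have $\Theta\cong R\pi_*F^{d-1}$. Neither $\Theta$ nor $F^{d-1}$ has $t$-torsion, so $\Theta_0\cong R\pi_*F_0^{d-1}$. ∎

## 5 The de Rham complex of the resolution

In this section, we show that $\kappa$ annihilates the obstructions.

### 5.1 A twisted Čech complex

We refine the cover so that every point of $T$ lies in only one $V_{\alpha;0}$. Let $X_m\in\mathrm{ELD}(A_m)$. We lift its gluing maps to isomorphisms $g_{\alpha\beta}$ of limit models, with $g_{\alpha\alpha}=\mathrm{id}$ and $g_{\beta\alpha}=g_{\alpha\beta}^{-1}$. They carry sections from the chart $\beta$ to the chart $\alpha$, and
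$$g_{\alpha\beta}g_{\beta\gamma}=\exp(t^{m+1}o_{\alpha\beta\gamma})\,g_{\alpha\gamma},\qquad o_{\alpha\beta\gamma}\in\Theta.$$
Modulo $t$, the cochain $o$ is a cocycle. Its class $[o]\in H^2(X_0,\Theta_0)$ is the obstruction to lifting $X_m$ to $A_{m+1}$. All these data lift to the resolutions.

Choose a finite ordered affine cover $\{W_i\}$ of $Y_0$ with $\pi(W_i)\subseteq V_{\alpha(i);0}$, and write $g_{ij}$ and $o_{ijk}$ accordingly. Put
$$C^{p,q}=\prod_{i_0<\dots<i_q}\Gamma\big(W_{i_0\dots i_q},\,F^p(G)/t^{m+2}F^p\big),$$
where each factor is formed in the chart $\alpha(i_0)$. Besides the de Rham differential $\partial$, we have the operators
$$(\delta c)_{i_0\dots i_{q+1}}=g_{i_0i_1}c_{i_1\dots i_{q+1}}+\sum_{l\ge1}(-1)^lc_{i_0\dots\widehat{i_l}\dots i_{q+1}},$$
$$(\iota c)_{i_0\dots i_{q+2}}=t^{m+1}o_{i_0i_1i_2}\lrcorner\; g_{i_0i_2}c_{i_2\dots i_{q+2}}.$$

If $o_{ijk}\neq0$, then $W_{ijk}$ is disjoint from $G$. So $\iota$ takes values in $t^{m+1}F^\bullet$ and depends only on the data modulo $t$. Thus $\iota^2=0$, and the cocycle condition gives $\delta\iota=\iota\delta$. Cartan's formula gives $\delta^2=\partial\iota+\iota\partial$. Therefore
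$$\mathbf d=\delta+(-1)^q(\partial-\iota)$$
is a differential on the total space $C$. The same formulas with $\widetilde\Omega^\bullet$ in place of $\Omega^\bullet$ define a complex $\widetilde C$.

Write $Y_0=\sum n_\Gamma\Gamma$. For a divisor $M=\sum M_\Gamma\Gamma$ with
$$B^v-G\le M\le B^v+(m+2)Y_0,$$
the cochains with values in $\Omega^\bullet(-E-M)$ form a subcomplex $C(M)$.

**Lemma 5.1.** *For every increasing chain of such divisors, there is an endomorphism $\nabla$ of the complex $C$ which preserves the corresponding subcomplexes and has the following property. For $M\le M'$ in the chain, the cohomology of $C(M)/C(M')$ is finite-dimensional, and the eigenvalues of $\nabla$ on it are of the form $b/n_\Gamma$ with $b\in\mathbb Z$ and $M_\Gamma\le b<M'_\Gamma$.*

*Proof.* We refine the chain so that each step adds one component. The map $\lambda=(-1)^q\,d\log t\wedge(-)$ anticommutes with $\mathbf d$, and it identifies $C$ with the kernel of $\widetilde C\to C$. Choose a graded $\mathbf k$-linear section $s$ of this projection which respects the filtration. The equation
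$$\mathbf ds-s\mathbf d=\lambda\nabla$$
defines a chain map $\nabla$ which respects the filtration.

It suffices to consider $M'=M+\Gamma$. On this quotient $\iota$ vanishes, and we have the Čech complex of $\Omega^\bullet(-E-M)|_\Gamma$ on the proper scheme $\Gamma$. If $x$ is a local coordinate defining $\Gamma$, then the restriction of the log vector field $n_\Gamma^{-1}x\partial_x$ to $\Gamma$ is independent of the coordinates. Let $\rho$ be $(-1)^q$ times the contraction with it, acting on the corresponding quotient of $\widetilde C$. We have $\rho(d\log t)=1$, and Cartan's formula gives
$$\mathbf d\rho+\rho\mathbf d=M_\Gamma/n_\Gamma.$$
Apply this to $s(c)$ for a cocycle $c$, and project to relative forms. We find that $\nabla c$ is cohomologous to $(M_\Gamma/n_\Gamma)c$. ∎

In particular, a connecting homomorphism between two such subquotients vanishes if they have no eigenvalue in common.

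### 5.2 Hodge–de Rham degeneration

By [FFR, Thm. 1.9], the Hodge–de Rham spectral sequence of a proper, log smooth, and saturated morphism $\mathcal Y\to S_0$ degenerates at $E_1$. We need a twisted version.

**Lemma 5.2.** *Let $E=E_1+\dots+E_r$ be a divisor on such a $\mathcal Y$. Assume that, étale locally, $\mathcal Y$ is the product of a log scheme over $S_0$ with an affine space carrying its toric log structure, and that the $E_l$ through the given point are the distinct coordinate hyperplanes. Then the spectral sequence of $\Omega^\bullet_{\mathcal Y/S_0}(-E)$ degenerates at the first page.*

*Proof.* We use induction on $r$. Let $E'=E-E_r$, and let $\mathcal Y^\flat$ be obtained by removing $E_r$ from the log structure. Let $x$ be the coordinate on $\mathbb P^1$, and let $\mathcal Y'$ be the blow-up of $\mathcal Y^\flat\times\mathbb P^1$ in $E_r\times\{0\}$. We add the strict transforms of $\{x=0\}$ and $\{x=\infty\}$ to its log structure. Let $p:\mathcal Y'\to\mathcal Y^\flat$ be the projection. The induction hypothesis applies to $(\mathcal Y',p^*E')$.

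We claim that the map of complexes $(\alpha,\beta)\mapsto\alpha+\beta\wedge d\log x$ induces isomorphisms
$$\Omega^i_{\mathcal Y^\flat/S_0}(-E')\oplus\Omega^{i-1}_{\mathcal Y/S_0}(-E)\ \cong\ Rp_*\Omega^i_{\mathcal Y'/S_0}(-p^*E').$$
Then our spectral sequence is a direct summand of a degenerate one.

The claim is étale local. By the Künneth formula, it suffices to treat $\mathcal Y=\mathbb A^1_y$ and $E=\{0\}$. We have $Rp_*\mathcal O=\mathcal O$, and $\Omega^2_{\mathcal Y'}$ is freely generated by $dy\wedge d\log x$. In degree one, the chart $y=xx'$ shows that there is an exact sequence
$$0\to\mathcal O\,dy\to\Omega^1_{\mathcal Y'}\to\mathfrak n\,d\log x\to0,$$
where $\mathfrak n$ is the ideal of the node of $p^{-1}(0)$. Since $Rp_*\mathfrak n=(y)$, the claim follows. ∎

**Proposition 5.3.** *The Hodge–de Rham spectral sequence of $F_0^\bullet$ degenerates at the first page.*

*Proof.* Let $e$ be a common multiple of the $n_\Gamma$. The divisors $M_j=\lceil jY_0/e\rceil$ for $1\le j\le e+1$ run from $B^v$ to $B^v+Y_0$. They filter $F_0^\bullet$ with quotients
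$$\mathrm{gr}_j^\bullet=\Omega^\bullet(-E-M_j)/\Omega^\bullet(-E-M_{j+1}).$$
By Lemma 5.1, the only eigenvalue on the hypercohomology of $\mathrm{gr}_j^\bullet$ is $j/e$. Hence
$$\dim\mathbb H^*(F_0^\bullet)=\sum_j\dim\mathbb H^*(\mathrm{gr}_j^\bullet).$$

Let $\nu:\mathcal Y\to Y_0$ be the fine and saturated base change along $e:\mathbb N\to\mathbb N$. In a chart, it is the central fiber of the normalized base change $t=s^e$. The structure sheaf of this normalization is $\bigoplus_{j=1}^es^{-j}\mathcal O_Y(-M_j)$. Therefore
$$\nu_*\Omega^\bullet_{\mathcal Y/S_0}(-\nu^*E)\cong\bigoplus_{j=1}^e\mathrm{gr}_j^\bullet.$$
The log smooth morphism $\mathcal Y\to S_0$ is integral with reduced fiber, hence saturated. By Lemma 5.2, the spectral sequence of every $\mathrm{gr}_j^\bullet$ degenerates. We obtain
$$\sum_{p,q}h^q(F_0^p)\le\sum_{j,p,q}h^q(\mathrm{gr}_j^p)=\dim\mathbb H^*(F_0^\bullet),$$
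which forces degeneration. ∎

### 5.3 The obstruction class

**Proposition 5.4.** *Assume that $\omega_0$ lifts to a volume form $\omega_m$ on $X_m$. Then $\kappa[o]=0$. Moreover, $\omega_m$ lifts to every lifting $X_{m+1}$ of $X_m$.*

*Proof.* Lift $\omega_m$ to generators $\omega_\alpha$ on the limit models. The forms $t\omega_\alpha$ define a cochain $\sigma\in C^{d,0}$. Since overlaps of different charts avoid $T$, we have
$$\mathbf d\sigma=t^{m+1}(\gamma-o\lrcorner\sigma),$$
where $\gamma$ is a $1$-cochain of $F_0^d$, and $o\lrcorner\sigma$ represents $\kappa[o]$.

Let $C'=C(B^v+(m+1)Y_0)$. Division by $t^{m+1}$ identifies it with the Čech complex of $F_0^\bullet$. By Lemma 5.1, the eigenvalues are $>m+1$ on the cohomology of $C'$, and $\le m+1$ on that of $C/C'$. So the connecting homomorphism vanishes. As $\sigma$ is a cocycle in $C/C'$, we get
$$[\gamma-o\lrcorner\sigma]=0\quad\text{in }\mathbb H^{d+1}(Y_0,F_0^\bullet).\tag{4}$$

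By Proposition 5.3, the map
$$H^2(Y_0,F_0^{d-1})\to\mathbb H^{d+1}(Y_0,F_0^{\le d-1})$$
is injective. Projecting (4) to the target shows that $\kappa[o]=0$.

Given $X_{m+1}$, we choose the $g_{\alpha\beta}$ to lift its gluing maps. Then $o\equiv0$ modulo $t$. By (4) and Proposition 5.3, we have $[\gamma]=0$ in $H^1(Y_0,F_0^d)$. By Proposition 4.2(a), this group is $H^1(X_0,\pi_*F^d/t)$. The inclusion $\pi_*F^d\subseteq R\sigma$ maps $[\gamma]$ to the class in $H^1(X_0,\mathcal O_{X_0})$ which obstructs the lifting of $\omega_m$. So $\omega_m$ lifts. ∎

## 6 The proof of unobstructedness

We use [FP, Prop. 2.8]: a deformation functor on $\mathbf{Art}_{\mathbb N}$ with finite-dimensional tangent space is unobstructed if it is surjective along all maps $A_{m+1}\to A_m$.

*Proof of Theorem 1.4.* By Proposition 5.4 and induction on $m$, the form $\omega_0$ lifts to every $X_m$, and the obstruction to lifting $X_m$ lies in $\ker\kappa$. This proves the first statement.

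For the converse, assume that $\mathrm{ELD}$ is unobstructed. Choose a formal deformation $\mathfrak X=(X_m)_m$. It carries a volume form by Proposition 5.4, and the resolutions glue to $\pi:\mathfrak Y\to\mathfrak X$.

Unobstructedness along
$$A_m[\varepsilon]\to A_m\times_{\mathbf k}\mathbf k[\varepsilon]$$
shows that $H^1(\Theta/t^{m+1})\to H^1(\Theta_0)$ is surjective for all $m$. Hence the finitely generated $\mathbf k[[t]]$-module $H^2(\mathfrak X,\Theta)$ is torsion-free.

By Proposition 4.2, the sheaf $\mathcal R=R^1\pi_*F^{d-1}$ has finite length. So the differential $H^0(\mathcal R)\to H^2(\Theta)$ of the Leray spectral sequence vanishes, and $\mathcal R$ has no higher cohomology. Thus
$$H^i(\mathfrak X,\Theta)\cong H^i(\mathfrak Y,F^{d-1})\quad\text{for }i=2,3.$$
The five lemma, applied to multiplication by $t$, shows that $\kappa$ is an isomorphism. ∎

*Proof of Theorem 1.2.* For $d=1$, the obstruction space vanishes. For $d\ge2$ and $Q=\mathbb N$, combine Theorem 1.4 with Corollary 4.3.

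Let $Q$ be arbitrary. By (BC), infinitesimal automorphisms lift on affine open subsets. So, as in [Fe25], the functor $\mathrm{LD}^{\mathcal D}_{X_0/S_0}$ satisfies Schlessinger's conditions $(H_1)$ to $(H_3)$. It has a hull
$$\mathbf k[[Q]][[s_1,\dots,s_n]]/I,\qquad n=h^1(\Theta^1_{X_0/S_0}).$$

Let $h:Q\to\mathbb N$ satisfy $h^{-1}(0)=\{0\}$. Our families are saturated, so base change along $h$ alters neither the underlying schemes nor $\Theta^1$. The restriction of the functor to $\mathbf{Art}_{\mathbb N}$ is therefore the functor of the pulled-back system. It is unobstructed and has the same tangent space, so $I$ maps to zero in $\mathbf k[[t,s_1,\dots,s_n]]$.

For every nonzero element of $\mathbf k[[Q]]$, some $h$ takes its minimum on exactly one of the exponents which occur. This $h$ does not send the element to zero. Hence $I=0$. ∎

## 7 The conditions in practice

We return to Situation 2.1, without assuming (GF) or (TS). Let $v\in V_0$ be a closed point, and put $\widehat R=\widehat{\mathcal O}_{V,v}$. If $(V,V_0+D)$ is log canonical at $v$, then no non-klt center of $(V,D)$ inside $V_0$ passes through $v$.

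We use inversion of adjunction in the form of [Ko, Thm. 4.54]. Suppose that a flat family of pairs over a smooth variety has a Cartier log canonical divisor and a semi-log-canonical fiber over $0$. Then the total space, with the pull-backs of the coordinate hyperplanes at $0$ added to the boundary, is semi-log-canonical near that fiber.

**Lemma 7.1.** *If $(X_0,D_0)$ is semi-log-canonical at $v$, then $(V,V_0+D)$ is log canonical at $v$.*

*Proof.* We reduce to schemes of finite type. Embed $V_0$ in an affine space with $v=0$, and put $\mathcal O=\mathbf k[x,t]_{(x,t)}$. By flatness, a minimal free resolution of $\mathcal O_{V_0,v}$ over $\mathcal O/t$ lifts to one of $\widehat R$ over $\widehat{\mathcal O}$. Its dual presents the canonical module, and one further matrix gives the embedding into $\widehat R$ which defines $D$.

These finitely many matrices satisfy polynomial equations and are defined over $\mathcal O/t$ modulo $t$. By Popescu's theorem [Stacks, 07GC], they descend, with these properties, along a local map $\phi:\mathcal O'\to\widehat{\mathcal O}$, where $\mathcal O'$ is essentially smooth over $\mathcal O$. They define a pair $(\mathcal V,D_{\mathcal V})$, flat over $\mathbf k[t]$, with $K_{\mathcal V}+D_{\mathcal V}$ Cartier. Its central fiber is smooth over $(V_0,D_0)$.

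Write $\widehat{\mathcal O}'=\widehat{\mathcal O}[[y_1,\dots,y_r]]$ and $h_i=y_i-\phi(y_i)$. The $h_i$ form a regular sequence on the completion $\widehat{\mathcal V}$, with quotient $\widehat R$. So $\widehat{\mathcal V}$ and all intermediate quotients are normal.

Approximate the $h_i$ to high order by elements $h_i'\in\mathcal O'$. The map $(t,h'):\mathcal V\to\mathbb A^{r+1}$ is flat, and its fiber over $0$ is étale over $(V_0,D_0)$. Hence
$$\big(\mathcal V,\ D_{\mathcal V}+\operatorname{div}(th_1'\cdots h_r')\big)$$
is log canonical. The same is then true on $\widehat{\mathcal V}$ with $h_i$ in place of $h_i'$. Indeed, a failure would be detected by a divisor centered at the closed point, and along it $h_i$ and $h_i'$ have the same order once the approximation is good enough. Now apply adjunction $r$ times. ∎

**Lemma 7.2.** *Assume that $f_0$ is log toroidal and that (BC) holds. Then $\widehat R\cong\mathbf k[[P']]$ for a toric monoid $P'$, such that $t$ is a monomial and $D$ is a union of toric divisors. In particular, (TS) holds, and the generic fibers are toroidal.*

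*Proof.* By [Fe21, Cor. 4.16], we can choose a local model with $\widehat R/t=\mathbf k[[P]]/(z^\rho)$. The monomials of this ring have distinct weights in the lattice $\Lambda=P^{gp}/\mathbb Z\rho$. The grading is given by commuting semisimple log vector fields $\partial_1,\dots,\partial_d$.

By (BC), they lift to derivations of $\widehat R$ which kill $t$ and preserve $D$. The lifts preserve the maximal ideal, so they have Jordan decompositions. We make them commuting and semisimple inductively: replace each lift by its component of weight zero under the adjoint action of the previous ones, and then take the semisimple part.

The weight spaces of $\widehat R$ are complete, have no $t$-torsion, and have dimension $\le1$ modulo $t$. So they are free of rank $\le1$ over $\mathbf k[[t]]$. The quotients of nonzero weight vectors form an abelian extension of $\Lambda$ by $K^*$, which splits. We may thus write generators of the weight spaces as $t^{\varphi(u)}z^u$ with $z^uz^{u'}=z^{u+u'}$.

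Let $P'$ be the monoid of all $t^bz^u$ which lie in $\widehat R$. It has rank $d+1$ and is generated by $t$ and lifts of the generators of $P$. It is saturated because $\widehat R$ is normal. The surjection $\mathbf k[[P']]\to\widehat R$ is an isomorphism for dimension reasons. The ideal of $D$ is generated by weight vectors, so it is monomial.

The toric pair $(V,V_0+D)$ is log canonical at $v$. Every closed point of the generic fiber specializes to some $v$, and it is therefore toroidal. ∎

*Proof of Corollary 1.3.* Part (a) follows from Theorem 1.2 and Lemma 7.1. For (b), being log toroidal is preserved by base change along $h$ [Fe21, Prop. 4.7], so Lemma 7.2 applies.

For (c), consider $\mathbb P(\mathcal O\oplus\mathcal L_0)$ with its two sections added to the log structure, and with the local deformations $V_{\alpha;A}\times\mathbb P^1$. It is proper, log Calabi–Yau, and semi-log-canonical. It inherits (BC) and toroidal generic fibers, so it is unobstructed by (a). By the chapter on deforming line bundles in [Fe25], its deformation functor is that of $(X_0,\mathcal L_0)$. The identification compares infinitesimal automorphisms and uses base change only for $\Theta^1$.

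Finally, let $\mathcal L_0$ be ample. We lift $(X_0,\mathcal L_0)$ to all orders along some $h:Q\to\mathbb N$. By Grothendieck's existence theorem, we obtain a flat projective scheme $X$ over $\mathbf k[[t]]$. The limit models map to $X$ by regular morphisms, and these cover $X$ since it is proper. If their generic fibers are smooth, then so is that of $X$. ∎
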